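# On the solution of normality equations in non-Riemannian geometry and of weak normality equations for generic metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Newtonian dynamical systems admitting the normal shift are studied in the dimension $n\ge 3$. The normality equations are solved explicitly in every regular geometry given by a generalized Legendre transformation, in particular on every Finslerian manifold. In the Riemannian case the first additional normality equation is shown to follow from the weak ones. For $n\ge4$ and a generic metric the second one follows from them too. For such metrics this gives the general solution of the weak normality equations.

## 1. Introduction.

A Newtonian dynamical system admits the normal shift if every hypersurface, for a suitable choice of initial speeds, stays orthogonal to the trajectories that carry it. This class of systems is due to Boldin and Sharipov (see [1, 2]). On a Riemannian manifold of the dimension $n\geq3$ it is described by two groups of equations for the force field, the *weak* and the *additional normality equations*.

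The local solution of this complete system was undertaken in [3], where the force was expressed through one scalar field and the dependence of this field on the direction of velocity was found. Sharipov [4, 5] later restored some nonlinear terms omitted in [3] and obtained the general solution

$$
F_k=\frac{h(W)}{W_v}\,N_k-v\,\frac{W_i}{W_v}\,\bigl(2N^iN_k-\delta^i_k\bigr). \tag{1.1}
$$

Here $v=|\mathbf v|$, $\mathbf N=\mathbf v/v$ and $W_i=\partial W/\partial x^i$. The functions $h(w)$ and $W(\mathbf x,v)$ are arbitrary, with $W_v\neq0$. The global structures behind (1.1) were studied in [6]. Formula (1.1) rests on two hypotheses: the metric is Riemannian, and both groups of equations hold.

Normality equations have since been derived in Finslerian geometry [4], in Lagrangian geometry [7, 8], and in the geometry of a generalized Legendre transformation [9]. The part of them that constrains the Legendre transformation alone was analysed in [10]. The absence of an analogue of (1.1), already in the Finslerian case, is pointed out in [5] and [9]. To my knowledge none has been found since.

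The weak equations have a meaning of their own: they describe the systems admitting the *normal blow-up of points* [11]. In the flat space $\mathbb R^n$ they have solutions different from (1.1), see [12]. I know of no metric for which their general solution has been determined.

The purpose of this paper is to remove each of the two hypotheses. In Sections 2–4 the complete system is solved for $n\ge3$ in all the geometries listed above (Theorems 4.1 and 4.2). In Sections 5 and 6 it is shown that, for a generic Riemannian metric in the dimension $n\ge4$, the weak equations alone imply (1.1) (Theorem 6.2). So the additional solutions found in [12] depend on a degeneracy of the curvature.

## 2. The equations of normality.

All objects are smooth, and repeated indices are summed. Let $M$ be an $n$-dimensional manifold and let $G\subset TM$ be open. A Newtonian dynamical system is a vector field

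$$
\Phi=v^i\frac{\partial}{\partial x^i}+\Phi^i(\mathbf x,\mathbf v)\frac{\partial}{\partial v^i} \tag{2.1}
$$

on $G$. Its local flow is denoted by $\varphi_t$. Following [9], we define a geometry by a covector $p_i=p_i(\mathbf x,\mathbf v)$ on $G$, the *generalized Legendre transformation*. A vector $\mathbf v$ is orthogonal to a hyperplane if $\mathbf p(\mathbf x,\mathbf v)$ vanishes on that hyperplane.

Put $g_{ij}=\partial p_i/\partial v^j$. This matrix need not be symmetric. We call the geometry *regular* if

$$
\det(g_{ij})\ne0,\qquad p_iv^i\neq0,\qquad \Delta=p_i\,\xi^i\neq0,\quad\text{where }\ \xi^i=g^{ij}p_j \tag{2.2}
$$

and $g^{ij}g_{jk}=\delta^i_k$. The first and the third conditions are those under which the normality equations are written in [10]. The second says that a vector orthogonal to a hyperplane is transversal to it. Regularity is assumed throughout. For a Riemannian or Finslerian norm $v=|\mathbf v|$ one has $p_i=\partial(v^2/2)/\partial v^i$, $\xi^i=v^i$ and $\Delta=v^2$, so (2.2) holds for all $\mathbf v\ne0$.

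Let $\theta=p_i\,dx^i$. A section $\sigma:S\to G$ over a hypersurface $S$ defines a *normal shift* if $(\varphi_t\circ\sigma)^*\theta=0$ for all small $t$.

**Definition 2.1.** The system (2.1) *admits the normal shift* if for every hypersurface $S$ and every $q=(\mathbf x_0,\mathbf v_0)\in G$ with $\mathbf x_0\in S$ and $\mathbf v_0$ orthogonal to $S$, there is a section $\sigma$ over a neighborhood of $\mathbf x_0$ in $S$ that defines a normal shift and satisfies $\sigma(\mathbf x_0)=q$.

This is the strong normality condition of [4, 5, 8, 9]. The normality equations of those papers are its coordinate form. We shall write it in terms of differential forms. Consider the Lie derivative

$$
\eta=\mathcal L_\Phi\theta=(\Phi p_i)\,dx^i+p_i\,dv^i. \tag{2.3}
$$

By (2.2) the functions $x^i,p_i$ are local coordinates on $G$. The field $Z=p_i\,\partial/\partial p_i=\xi^i\,\partial/\partial v^i$ satisfies $\theta(Z)=0$ and $\eta(Z)=\Delta\neq0$. Hence $D=\ker\theta\cap\ker\eta$ is a distribution of rank $2n-2$, complementary to $Z$ in $\ker\theta$.

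Fix $q\in G$ and choose coordinates on $M$ in which $\mathbf x=0$ and $\mathbf p=(0,\dots,0,p_n)$ at $q$. Then $dx^a,dp_a$ with $a<n$ are linear coordinates on $D_q$. The form $d\theta|_{D_q}=dp_a\wedge dx^a$ is nondegenerate. For a symmetric matrix $B$ let $\Pi_B\subset D_q$ be the subspace $dp_a=B_{ab}\,dx^b$.

**Lemma 2.1.** *A 2-form on $D_q$ that vanishes on every $\Pi_B$ is a multiple of $d\theta$.*

*Proof.* Write a vector of $D_q$ as a pair of columns $(X,Y)$, the values of $dx^a$ and $dp_a$. The form is
$$X^{\top}\alpha X'+Y^{\top}CX'-Y'^{\top}CX+Y^{\top}\gamma Y'$$
with skew matrices $\alpha$ and $\gamma$. The hypothesis says that $\alpha+BC-C^{\top}B+B\gamma B=0$ for all symmetric $B$. The terms of degrees $0$, $1$, $2$ in $B$ vanish separately. Thus $\alpha=0$, and the unit matrix $B$ gives $\gamma=0$ and $C=C^{\top}$. Then $C$ commutes with all symmetric matrices, so it is scalar. ∎

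Suppose that $\Phi$ admits the normal shift. Apply Definition 2.1 to $q$ and to the hypersurface $x^n=-B_{ab}x^ax^b/(2p_n(q))$. Differentiating $(\varphi_t\circ\sigma)^*\theta=0$ at $t=0$, we get
$$\sigma^*\theta=\sigma^*\eta=\sigma^*\mathcal L_\Phi\eta=0,$$
and hence also $\sigma^*d\eta=0$. The first equality means that $p_a=p_nB_{ab}x^b/p_n(q)$ along $\sigma$. So the tangent space to the image of $\sigma$ at $q$, which lies in $D_q$, is $\Pi_B$. The spaces $\Pi_B$ span $D_q$. Together with Lemma 2.1 this gives

$$
\mathcal L_\Phi\eta\,\big|_D=0,\qquad d\eta\,\big|_D=\kappa\,d\theta\,\big|_D \tag{2.4}
$$

with a uniquely determined smooth function $\kappa$. These are the weak and the additional normality equations in invariant form.

## 3. Reduction to a Pfaff equation.

Let $n\geq3$. We integrate (2.4) by the standard technique of Pfaffian systems [13]. Put $\omega=\eta-\kappa\,\theta$. Then $D=\ker\theta\cap\ker\omega$ and $d\omega|_D=0$. So locally
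$$d\omega=\alpha_1\wedge\theta+\alpha_2\wedge\omega$$
for some 1-forms $\alpha_1,\alpha_2$. Differentiating this equality and restricting it to $D$, we obtain
$$(\alpha_1\wedge d\theta)\big|_D=0.$$

In a space of dimension $2n-2\ge4$, multiplication by a nondegenerate 2-form is injective on 1-forms. Hence $\alpha_1$ is a combination of $\theta$ and $\omega$, and $\omega\wedge d\omega=0$. By the Frobenius theorem, locally $\omega=\beta\,dw$ with $\beta\neq0$ and $dw\neq0$.

By (2.3) and the first equation (2.4), the operator $\mathcal L_\Phi$ preserves the span of $\theta$ and $\eta$, which is the span of $\theta$ and $dw$. Therefore
$$d(\Phi w)=\mathcal L_\Phi\,dw=f_1\,\theta+f_2\,dw.$$
Differentiating and restricting to $D$ once more gives $f_1\,d\theta|_D=0$. So $f_1=0$, and $\Phi w$ is locally a function of $w$.

**Theorem 3.1.** *For $n\ge3$ the system (2.1) admits the normal shift if and only if near each point of $G$ there are functions $w,\kappa,\beta$ and a function $h$ of one variable such that*

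$$
\mathcal L_\Phi\theta=\kappa\,\theta+\beta\,dw,\qquad \Phi w=h(w). \tag{3.1}
$$

*Proof.* Necessity has just been shown. Assume (3.1), and let $S$ and $q$ be as in Definition 2.1. Take a field $\mathbf n$ of covectors annihilating $TS$ with $\mathbf n(\mathbf x_0)=\mathbf p(q)$. Since $\beta\,Zw=\Delta\ne0$, the implicit function theorem gives a function $\nu$ with $\nu(\mathbf x_0)=1$ such that $w$ is constant on the section $\sigma$ defined by $\mathbf p=\nu\,\mathbf n$.

Put $\sigma_t=\varphi_t\circ\sigma$. On all trajectories of the shift, $w$ solves the same Cauchy problem for $\dot w=h(w)$. Hence $\sigma_t^*dw=0$, and
$$\frac{\partial}{\partial t}\,\sigma_t^*\theta=(\kappa\circ\sigma_t)\,\sigma_t^*\theta .$$
As $\sigma_0^*\theta=0$, we get $\sigma_t^*\theta=0$. ∎

The sufficiency part is a version of the Gauss lemma. Statements of this kind are known for modified Hamiltonian systems [7] and for time-dependent Finslerian metrics [14]. The classification comes from the necessity part.

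## 4. The general solution.

Compare the coefficients of $dv^i$ in (2.3) and (3.1). They give $p_i=\beta\,\partial w/\partial v^i$. So the form $p_i\,dv^i$ satisfies the Frobenius condition in each fiber of $TM$. This is the constraint on the geometry found in [10]. Suppose that it holds, and fix locally any functions $L$ and $\mu\neq0$ with

$$
p_i=\mu\,\frac{\partial L}{\partial v^i}. \tag{4.1}
$$

They depend on the geometry only. The equalities $p_i=\beta\,\partial w/\partial v^i$ now say that the fiber differentials of $w$ and $L$ are proportional. Taking $x^1,\dots,x^n,L$ as part of a coordinate system, we see that they are equivalent to
$$w=W(\mathbf x,L),\qquad W_L\neq0,\qquad \beta=\mu/W_L .$$
Let $W_i$ denote $\partial W/\partial x^i$ at fixed $L$. Then $\beta\,dw=p_i\,dv^i+c_i\,dx^i$, where we put

$$
c_i=\mu\left(\frac{\partial L}{\partial x^i}+\frac{W_i}{W_L}\right),\qquad
\Psi^i=g^{ij}\left(c_j-v^k\,\frac{\partial p_j}{\partial x^k}\right). \tag{4.2}
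$$

The coefficients of $dx^i$ in the first equation (3.1) give $\Phi p_i=\kappa\,p_i+c_i$, that is, $\Phi^i=\Psi^i+\kappa\,\xi^i$. The second equation (3.1) reads $p_i\Phi^i+c_iv^i=\mu\,h(W)/W_L$. Since $\Delta\neq0$, it determines $\kappa$, and

$$
\Phi^i=\Psi^i+\frac{\xi^i}{\Delta}\left(\frac{\mu\,h(W)}{W_L}-c_k\,v^k-p_k\,\Psi^k\right). \tag{4.3}
$$

Each step is reversible, and no condition on $W$ or $h$ other than $W_L\ne0$ has appeared. We have proved the first main result.

**Theorem 4.1.** *In a regular geometry of the dimension $n\geq3$, systems admitting the normal shift exist locally if and only if $\mathbf p$ locally has the form (4.1). In that case they are exactly the systems given near each point of $G$ by (4.2) and (4.3), where $h(w)$ and $W(\mathbf x,L)$ are arbitrary functions with $W_L\neq0$.*

Now let $M$ be Finslerian, with $G=TM\setminus0$, $L=v^2/2$ and $\mu=1$. The geodesic flow has the components
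$$\Phi^i_0=g^{ij}\left(\frac{\partial L}{\partial x^j}-v^k\frac{\partial p_j}{\partial x^k}\right),$$
and the force is $F^i=\Phi^i-\Phi_0^i$. The geodesic flow preserves $L$, so $v^k\,\partial L/\partial x^k+p_k\Phi_0^k=0$. Therefore (4.3) becomes
$$
F^i=\frac{g^{ij}W_j}{W_L}+\frac{v^i}{v^2}\,\frac{h(W)-2v^kW_k}{W_L}.
$$
Lower the index with $g_{ij}(\mathbf x,\mathbf v)$ and substitute $W_L=W_v/v$. The result is (1.1), now with the Finslerian $v$ and $\mathbf N$.

**Theorem 4.2.** *On a Finslerian manifold of the dimension $n\ge3$, a system defined for all $\mathbf v\neq0$ admits the normal shift if and only if*

$$
F_k=a\,N_k+v\,b_i\,(2N^iN_k-\delta^i_k), \tag{4.4}
$$

*where the scalar $a$ and the covector $\mathbf b$ depend only on $(\mathbf x,v)$, and the $n+1$ vector fields*
$$X_i=\frac{\partial}{\partial x^i}+b_i\,\frac{\partial}{\partial v},\qquad a\,\frac{\partial}{\partial v}$$
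*commute. Equivalently, near each point of $M\times(0,\infty)$ the force is given by (1.1) for all directions $\mathbf N$ at once.*

*Proof.* If the system admits the normal shift, then near each point of $G$ we have (4.4) with $a=h(W)/W_v$ and $b_i=-W_i/W_v$. The form $\omega$ of Section 3 is defined on all of $G$, and
$$\omega=v\,(dv-b_i\,dx^i),\qquad \omega(\Phi)=v\,a.$$
So $a$ and $\mathbf b$ do not depend on the choice of $W$ and $h$. They are locally constant on each indicatrix $|\mathbf v|=\mathrm{const}$. The indicatrices are connected, so $a$ and $\mathbf b$ depend only on $(\mathbf x,v)$. All the commutators are multiples of $\partial/\partial v$ and annihilate $W$. Hence they vanish.

Conversely, if the fields commute, the $X_i$ have a common local first integral $W$ with $W_v\neq0$. Moreover $X_i(aW_v)=0$, so $aW_v=h(W)$. This gives (1.1), and Theorem 4.1 applies. ∎

The commutation relations are the reduced equations obtained in [5] for Riemannian metrics. They do not contain the metric. Thus the global solutions for any two Finslerian metrics on $M$ are in natural one-to-one correspondence.

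**Example 1.** In the Lagrangian geometry of [8] a regular Hamiltonian $H(\mathbf x,\mathbf p)$ is given, and systems are written as
$$
\dot x^i=\frac1\Omega\frac{\partial H}{\partial p_i},\qquad \dot p_i=-\frac1\Omega\frac{\partial H}{\partial x^i}+Q_i,\qquad \Omega=p_i\frac{\partial H}{\partial p_i}.
$$
With $v^i=\dot x^i$ we have $p_iv^i=1$. Hence $\eta=Q_i\,dx^i-dH/\Omega$ and $\Delta=-1$, and (4.1) holds with $L=H$, $\mu=-1/\Omega$. Solving (3.1) with $w=W(\mathbf x,H)$, we find the general solution of the normality equations of [8]:
$$
Q_i=\frac{h(W)\,p_i-W_i}{\Omega\,W_H}.
$$

## 5. Consequences of the weak normality equations.

From now on $M$ is Riemannian, $n\ge3$, and $\mathbf F$ is defined for all $\mathbf v\neq0$. We use the spatial gradient $\nabla$, the velocity gradient $\tilde\nabla_i=\partial/\partial v^i$ and the projector $P^i_j=\delta^i_j-N^iN_j$ of [3]. The two gradients commute, and $\nabla$ annihilates $\mathbf v$, $\mathbf N$ and $\mathbf P$. Put
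$$A=F^kN_k,\qquad A_i=\tilde\nabla_iA,\qquad A_{ij}=\tilde\nabla_i\tilde\nabla_jA,\qquad \partial_v=N^k\tilde\nabla_k,\qquad \hat\nabla_i=\nabla_i+A_i\,\partial_v .$$
In this section the indices $a,b,c$ denote components along an orthonormal basis of $\mathbf N^\perp$, and the index $0$ denotes the component along $\mathbf N$. Components are taken after all differentiations.

By [3, Section 3], the weak normality equations are equivalent to

$$
F_i=A\,N_i-v\,P^k_iA_k,\qquad v^k\nabla_kA_a+F^kA_{ka}-\nabla_aA=0, \tag{5.1}
$$

and the two additional equations then take the form

$$
\hat\nabla_aA_b=\hat\nabla_bA_a, \tag{5.2}
$$

$$
A_{ab}=\lambda\,\delta_{ab}\quad\text{for some function }\lambda. \tag{5.3}
$$

A system admits the normal shift if and only if (5.1)–(5.3) hold [5, Theorem 3.1]. It admits the normal blow-up of points if and only if (5.1) holds [11, Theorem 4.2]. The latter property means that the trajectories leaving any point with any common nonzero speed are orthogonal to the fronts which they form.

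**Lemma 5.1.** *The equations (5.1) imply (5.2).*

*Proof.* By (5.1), the covector $E_i=v^k\nabla_kA_i+F^kA_{ki}-\nabla_iA$ equals $E_0N_i$. Hence $\tilde\nabla_aE_b=E_0\,\delta_{ab}/v$ is symmetric. Write $F_k=(A+v^jA_j)N_k-vA_k$. Then
$$\tilde\nabla_aF_k=(2A_a+vA_{0a})\,N_k+v^{-1}(A+vA_0)\,P_{ak}-vA_{ak},$$
and therefore
$$
\begin{aligned}
\tilde\nabla_aE_b={}&\nabla_aA_b-\nabla_bA_a+2A_aA_{0b}\\
&+v^k\nabla_kA_{ab}+F^k\tilde\nabla_kA_{ab}+vA_{0a}A_{0b}+v^{-1}(A+vA_0)A_{ab}-vA_{ak}A^k{}_b .
\end{aligned}
$$
The second line is symmetric in $a,b$. Alternating the first line gives $2(\hat\nabla_aA_b-\hat\nabla_bA_a)=0$. ∎

**Lemma 5.2.** *Let $R(\partial_i,\partial_j)\partial_s=R^k{}_{sij}\,\partial_k$ be the curvature tensor. The equations (5.1) imply*

$$
v^s\left(R^k{}_{sab}\,A_{kc}+R^k{}_{sbc}\,A_{ka}+R^k{}_{sca}\,A_{kb}\right)=0. \tag{5.4}
$$

*Proof.* The operator $\hat\nabla$ annihilates $\mathbf P$, so (5.2) gives $\hat\nabla_a(\hat\nabla_bA_c-\hat\nabla_cA_b)=0$. Hence the cyclic sum of $[\hat\nabla_a,\hat\nabla_b]A_c$ over $a,b,c$ vanishes. Since $\partial_v$ commutes with $\nabla$,
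$$
[\hat\nabla_a,\hat\nabla_b]A_c=[\nabla_a,\nabla_b]A_c+(\hat\nabla_aA_b-\hat\nabla_bA_a)\,\partial_vA_c
=-R^k{}_{cab}A_k-v^sR^k{}_{sab}A_{kc}.
$$
The cyclic sum of the first term on the right is zero by the Bianchi identity. ∎

A curvature condition of this kind is familiar for the Rapcsák equations of projective metrizability (see [15]). Those equations are linear. Although (5.1) is nonlinear, its consequence (5.4) is linear and involves a single fiber only.

Next we rewrite (5.1) on the unit sphere. Put $u(\mathbf x,v,\mathbf N)=A(\mathbf x,v\mathbf N)$, and let $\bar\nabla$ be the covariant derivative on the unit sphere of $T_{\mathbf x}M$. Then
$$A_a=\frac{\bar\nabla_au}{v},\qquad A_{0a}=\frac{\bar\nabla_au_v}{v}-\frac{\bar\nabla_au}{v^2},\qquad A_{ab}=\frac{\bar\nabla_a\bar\nabla_bu}{v^2}+\frac{u_v}{v}\,\delta_{ab}.$$
The second equation (5.1) becomes

$$
\tfrac12\bar\nabla_a\bigl(|\bar\nabla u|^2+u^2\bigr)+v\,\bigl(u_v\bar\nabla_au-u\,\bar\nabla_au_v\bigr)
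=v^2\bigl(N^j\,\bar\nabla_a(\nabla_ju)-\nabla_au\bigr), \tag{5.5}
$$

where $j$ refers to a fixed basis of $T_{\mathbf x}M$. Let $\mathcal H_k$ denote the space of spherical harmonics of degree $k$, identified with homogeneous harmonic polynomials.

**Lemma 5.3.** *Suppose that a solution $u$ of (5.5) lies in $\mathcal H_0+\dots+\mathcal H_k$ for all $(\mathbf x,v)$, with a fixed $k$. Then it lies in $\mathcal H_0+\mathcal H_1$, and (5.3) holds.*

*Proof.* Let $k\geq2$ and let $f$ be the component of $u$ in $\mathcal H_k$. It suffices to show that $f=0$. Take orthonormal vectors $\mathbf e_1,\mathbf e_2$. Restrict (5.5) to the circle $\mathbf N=\mathbf e_1\cos\phi+\mathbf e_2\sin\phi$ and take the component tangent to this circle. Both sides are trigonometric polynomials in $\phi$. We compare the coefficients of $e^{2ik\phi}$.

The coefficient of $e^{ik\phi}$ in $u$ is $\gamma=f\bigl((\mathbf e_1-i\mathbf e_2)/2\bigr)$. Regarding $u$ as a polynomial of degree at most $k$, we have
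$$|\bar\nabla u|^2=|\operatorname{grad}u|^2-\langle\mathbf N,\operatorname{grad}u\rangle^2 .$$
The first summand has degree at most $2k-2$, and the leading part of the square in the second is $k^2f^2$. So the first term of (5.5) contributes $ik(1-k^2)\gamma^2$. The second term contributes $ikv\,(\gamma_v\gamma-\gamma\gamma_v)=0$.

Since $\nabla\mathbf N=0$, each $\nabla_ju$ has degree at most $k$ in $\mathbf N$. The right side of (5.5) therefore has degree at most $k+1<2k$. Hence $\gamma=0$.

Thus $f$ vanishes on the complex cone $\langle\mathbf y,\mathbf y\rangle=0$ and is divisible by $|\mathbf y|^2$. Being harmonic, it is zero. Finally, for $u\in\mathcal H_0+\mathcal H_1$ the Hessian $\bar\nabla_a\bar\nabla_bu$ is proportional to $\delta_{ab}$, which gives (5.3). ∎

## 6. The curvature equation on the sphere.

Let $R$ be an algebraic curvature tensor on the Euclidean space $\mathbb R^n$ with coordinates $y^1,\dots,y^n$. To a function $u$ we attach the 2-form
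$$\psi_R(u)(X,Y)=\langle R(X,Y)\,\mathbf y,\operatorname{grad}u\rangle .$$
Its coefficients are derivatives of $u$ along rotation fields. So its restriction to $S^{n-1}$ depends only on the values of $u$ on $S^{n-1}$. Denote by $\mathcal D_Ru$ the exterior differential of this restriction. By the Bianchi identity,

$$
d\psi_R(u)(X,Y,Z)=u''(R(X,Y)\mathbf y,Z)+u''(R(Y,Z)\mathbf y,X)+u''(R(Z,X)\mathbf y,Y), \tag{6.1}
$$

where $u''$ is the Hessian. Therefore (5.4) says that $\mathcal D_Ru=0$ for each $(\mathbf x,v)$, with $R$ the curvature tensor at $\mathbf x$.

**Lemma 6.1.** *If $u$ is smooth on $S^{n-1}$ and $\mathcal D_Ru=0$, then every harmonic component of $u$ satisfies the same equation.*

*Proof.* Put $\rho=\sum y^i\,dy^i$ and $\Lambda_{ij}=y^i\partial_j-y^j\partial_i$. The equation means that $\rho\wedge d\psi_R(u)=0$ at the points of the sphere. For any function $f$ we have $\rho\wedge df=\sum_{i<j}\Lambda_{ij}f\,dy^i\wedge dy^j$. So the coefficients of $\rho\wedge d\psi_R(u)$ are obtained by applying to $u$ quadratic polynomials in the $\Lambda_{ij}$ with constant coefficients. These operators commute with the projections onto the spaces $\mathcal H_k$. ∎

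Let $I_k(R)$ be the Gram determinant, in the $L^2$ scalar product, of the forms $\mathcal D_Ru_\alpha$, where $u_\alpha$ is an orthonormal basis of $\mathcal H_k$. It is a homogeneous $O(n)$-invariant polynomial in $R$. It is nonzero exactly when $\mathcal D_R$ is injective on $\mathcal H_k$.

**Theorem 6.1.** *If $n\geq4$, $k\geq2$ and $k\neq6$, then the polynomial $I_k$ is not identically zero.*

*Proof.* We use induction on $n$.

*The case $n=4$.* Consider the self-dual forms
$$\beta_1=dy^1\wedge dy^2+dy^3\wedge dy^4,\quad \beta_2=dy^1\wedge dy^3+dy^4\wedge dy^2,\quad \beta_3=dy^1\wedge dy^4+dy^2\wedge dy^3$$
and the fields $K_1=\Lambda_{12}+\Lambda_{34}$, $K_2=\Lambda_{13}+\Lambda_{42}$, $K_3=\Lambda_{14}+\Lambda_{23}$. If $w_1+w_2+w_3=0$, the tensor $R=\sum w_i\,\beta_i\otimes\beta_i$ satisfies the Bianchi identity. For it $\psi_R(u)=\sum w_i(K_iu)\,\beta_i$, and
$$\rho\wedge d\psi_R(u)=\Bigl(\sum w_iK_i^2u\Bigr)\,dy^1\wedge dy^2\wedge dy^3\wedge dy^4 .$$

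The $K_i$ generate an action of $SU(2)$, and the complexification of $\mathcal H_k$ is a sum of copies of the representation of spin $j=k/2$ (see [16]). In terms of the usual angular momentum matrices, $K_i^2=-4J_i^2$. Take $(w_1,w_2,w_3)=(-1+2\varepsilon,\,-1-2\varepsilon,\,2)$. We need a value of $\varepsilon$ for which the asymmetric top operator
$$H(\varepsilon)=\sum w_iJ_i^2=3J_3^2-j(j+1)+\varepsilon\,(J_+^2+J_-^2)$$
is invertible.

On the unit weight vector $e_s$ the operator $H(0)$ has the eigenvalue $3s^2-j(j+1)$. If none of these numbers is zero, take $\varepsilon=0$. Otherwise $3s^2=j(j+1)$ for some weight $s\geq0$. Checking $s=0,\frac12,1,\frac32,2$ gives only $k=0,1,6$. So $s>2$, and the kernel of $H(0)$ is spanned by $e_s$ and $e_{-s}$.

The formula $|J_\pm e_r|^2=j(j+1)-r(r\pm1)$ yields
$$|J_\pm^2e_s|^2=s\,(4s^2-1)(s\mp2),\qquad H(0)\,e_{s\pm2}=12\,(1\pm s)\,e_{s\pm2}.$$
The perturbation changes weights by $\pm2$. Since $2s>4$, it does not connect $e_s$ with $e_{-s}$ in one or two steps. Hence the Schur complement of $H(\varepsilon)$ on the span of $e_{\pm s}$ is $\delta\varepsilon^2$ times the unit matrix, up to $O(\varepsilon^3)$, where
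$$\delta=\frac{s\,(4s^2-1)}{12}\left(\frac{s+2}{s-1}-\frac{s-2}{s+1}\right)>0 .$$
So $H(\varepsilon)$ is invertible for small $\varepsilon\neq0$.

*Preparation of the inductive step.* Let $n\geq5$ and $m=n-1$. Write $\mathbf y=(\mathbf y',t)$ with $\mathbf y'\in\mathbb R^m$. Let $T=\sum_{a\le m}y^a\,T_a$ be a closed 2-form on $\mathbb R^m$, where the $T_a$ are constant 2-forms. It defines a curvature tensor $R^T$ on $\mathbb R^n$ by
$$\langle R^T(X,Y)\mathbf e_a,\mathbf e_n\rangle=T_a(X,Y),\qquad X,Y\in\mathbb R^m .$$
The components not containing the index $n$ exactly once are set to zero. The Bianchi identity for $R^T$ is the condition $dT=0$.

Choose a curvature tensor $R_0$ on $\mathbb R^m$ with two properties:

1. $\mathcal D_{R_0}$ is injective on $\mathcal H_l(\mathbb R^m)$ for $2\le l\le k$, $l\neq6$.
2. For a dense set of $\mathbf z\in S^{m-1}$, the form $\langle R_0(\cdot,\cdot)\mathbf z,X\rangle$ vanishes on $\mathbf z^\perp$ only if $X$ is a multiple of $\mathbf z$.

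By the inductive hypothesis, property 1 holds on a nonempty Zariski open set of tensors. Property 2 is a condition of maximal rank, so by analyticity it suffices to have it at $\mathbf z=\mathbf e_m$. This is again a Zariski open condition. It is satisfied by the tensor $R^T$ built one dimension lower from $T_a=dy^a\wedge dy^{a+1}$, with $a$ taken modulo $m-1$, because these forms are independent for $m-1\geq3$. Hence $R_0$ exists. Extend it by zero to $\mathbb R^n$, and write $\psi=\psi_{R_0}$.

Every $u\in\mathcal H_k(\mathbb R^n)$ has on the sphere the expansion
$$u=\sum_{l=0}^kf_l(t)\,Y_l(\mathbf y'),\qquad Y_l\in\mathcal H_l(\mathbb R^m).$$
Here $f_l$ is the Gegenbauer polynomial $C^{\,l+(n-2)/2}_{k-l}$. It has degree $k-l$, and $f_l(1)\neq0$ (see [16]). The rotation fields of $R_0$ annihilate $t$, so

$$
\mathcal D_{R_0}u=\sum_{l=1}^k\bigl(f_l\,d\psi(Y_l)+f_l'\,dt\wedge\psi(Y_l)\bigr). \tag{6.2}
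$$

Lemma 6.1 and property 1 give the following statement.

(∗) *If $\mathcal D_{R_0}u$ vanishes on each sphere $t=\mathrm{const}$, then $Y_l=0$ for $l\neq0,1,6$.*

*The kernel of $\mathcal D_{R_0}$ in $\mathcal H_k$ is spanned by $f_0(t)$.* Let $\mathcal D_{R_0}u=0$. By (∗), only the terms $l=1$ and $l=6$ can remain in (6.2). They have different parity under $\mathbf y'\to-\mathbf y'$, so each of them vanishes. For such a term $l<k$, hence $f_l'\not\equiv0$.

On the hemisphere $t>0$ use the coordinates $\mathbf y'=\sqrt{1-t^2}\,\mathbf z$, $|\mathbf z|=1$, and put $\rho'=\sum_{a\le m}y^a\,dy^a=-t\,dt$. The coefficients of $\psi(Y_l)$ are homogeneous of degree $l$. So the vanishing of the term means that
$$t\,f_l(t)\;d\psi(Y_l)\big|_{\mathbf z}=(1-t^2)\,f_l'(t)\;\bigl(\rho'\wedge\psi(Y_l)\bigr)\big|_{\mathbf z},\qquad 0<t<1.$$
Letting $t\to1$ gives $d\psi(Y_l)=0$, and then $\rho'\wedge\psi(Y_l)=0$. By property 2 the gradient of $Y_l$ is radial. Since $l\ge1$, this forces $Y_l=0$.

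*There is a form $T$ with $\mathcal D_{R^T}f_0\notin\mathcal D_{R_0}\mathcal H_k$.* We have $\psi_{R^T}(f_0)=f_0'\,T$, so
$$\mathcal D_{R^T}f_0=f_0''\,dt\wedge T .$$
Here $f_0''\not\equiv0$ because $k\geq2$. Suppose that this form equals $\mathcal D_{R_0}u$. It is odd under $\mathbf y'\to-\mathbf y'$, so we may replace $u$ by its odd part. Then (∗) gives $u=f_1Y_1$. By (6.1), $d\psi(Y_1)=0$. Hence $f_0''\,dt\wedge T=f_1'\,dt\wedge\psi(Y_1)$, and the restriction of $T$ to $S^{m-1}$ coincides with that of $\psi(Y)$ for some linear function $Y$.

The restrictions of the forms $\psi(Y)$ with linear $Y$ make up a space of dimension at most $m$. On the other hand, consider the $m+1$ closed forms
$$y^a\,dy^a\wedge dy^{a+1}\quad(a\text{ modulo }m,\text{ no summation}),\qquad d(y^1y^2)\wedge dy^3 .$$
Their restrictions to $S^{m-1}$ are nonzero and transform by distinct characters of the group of sign changes of the coordinates. So these restrictions are independent, and one of the forms serves as $T$.

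*End of the step.* Let $\mathcal H'$ be a complement to $f_0$ in $\mathcal H_k$. For $c\in\mathbb R$, $u'\in\mathcal H'$ and $\varepsilon\neq0$,
$$\mathcal D_{R_0+\varepsilon R^T}\bigl(\varepsilon^{-1}c\,f_0+u'\bigr)=c\,\mathcal D_{R^T}f_0+\mathcal D_{R_0}u'+\varepsilon\,\mathcal D_{R^T}u'.$$
By the last two statements, the right side is an injective function of $(c,u')$ at $\varepsilon=0$. It remains injective for small $\varepsilon$. Thus $I_k(R_0+\varepsilon R^T)\neq0$ for small $\varepsilon\neq0$. ∎

On a Riemannian manifold each $I_k$ defines a scalar curvature invariant $I_k(\mathbf x)$. We call the metric *curvature-generic* if there is a number $k_0$ such that, for every $k\geq k_0$, the function $I_k(\mathbf x)$ does not vanish identically on any nonempty open set. We can now state the second main result.

**Theorem 6.2.** *Let $M$ be a manifold of the dimension $n\geq4$. The curvature-generic metrics form a residual, hence dense, set in the space of Riemannian metrics on $M$ with the Whitney $C^\infty$ topology. For each of these metrics, the following conditions on a force field defined for all $\mathbf v\neq0$ are equivalent:*

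1. *it satisfies the weak normality equations;*
2. *the system admits the normal blow-up of points;*
3. *the system admits the normal shift of hypersurfaces;*
4. *it is locally given by the formula (1.1).*

*Proof.* Fix a point $\mathbf x$ and a number $k\geq7$. The set of metrics with $I_k(\mathbf x)\neq0$ is open. To see that it is dense, take a tensor $R_1$ with $I_k(R_1)\neq0$, which exists by Theorem 6.1. Add to a given metric a term which is quadratic in normal coordinates at $\mathbf x$, proportional to $\varepsilon$, and cut off outside a small ball. In this way the curvature $R$ at $\mathbf x$ can be changed to $R+\varepsilon R_1$. The polynomial $I_k(R+\varepsilon R_1)$ in $\varepsilon$ has the leading coefficient $I_k(R_1)$, so it is nonzero for all small $\varepsilon\neq0$.

Intersect these open dense sets over all $k\geq7$ and over a countable dense set of points $\mathbf x$. The intersection is residual and consists of curvature-generic metrics.

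Conditions 1 and 2 are equivalent by [11], conditions 3 and 4 are equivalent by Theorem 4.2, and 3 implies 1 by [5]. It remains to derive 3 from 1.

Let $u$ correspond to a solution of (5.1), and let $u_k$ be its component in $\mathcal H_k$. By Lemmas 5.2 and 6.1, $\mathcal D_Ru_k=0$ for all $(\mathbf x,v)$. Hence $u_k=0$ wherever $I_k(\mathbf x)\neq0$. By continuity $u_k\equiv0$ for all $k\geq k_0$. Now Lemma 5.3 gives (5.3), and Lemma 5.1 gives (5.2). So the complete system of normality equations holds. ∎

## 7. Some examples.

**Example 2.** Complex projective and complex hyperbolic spaces of complex dimension $r\geq3$ are curvature-generic, so Theorem 6.2 applies to them.

To see this, let $J$ be the complex structure and let $\mathcal C=\{\mathbf N,J\mathbf N\}^\perp$. For $X,Y\in\mathcal C$ we have $R(X,Y)\mathbf N=c\,\langle JX,Y\rangle\,J\mathbf N$ with a constant $c\neq0$. If $\mathcal D_Ru=0$, then by (6.1) the product of the Kähler form and the 1-form $\bar\nabla^2u\,(J\mathbf N,\cdot)$ vanishes on $\mathcal C$. Since $\dim\mathcal C\geq4$, this 1-form vanishes on $\mathcal C$. Denoting by $V$ the vector field $J\mathbf N$ on the sphere, we get

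$$
d(Vu)(X)=du(JX),\qquad X\in\mathcal C. \tag{7.1}
$$

This condition is $U(r)$-invariant. The complexified space $\mathcal H_k$ is the sum of the spaces $\mathcal H_{p,q}$ of harmonics of bidegree $(p,q)$, $p+q=k$, which are irreducible and pairwise inequivalent [17]. So it suffices to test $u=z_1^p\bar z_2^{\,q}$. For this function (7.1) reads
$$(p-q-1)\,\partial u+(p-q+1)\,\bar\partial u=0\quad\text{on }\mathcal C.$$
The complex linear and antilinear parts vanish separately. Thus $p>0$ implies $p=q+1$, and $q>0$ implies $q=p+1$. Hence $p+q\leq1$, and $I_k\neq0$ for all $k\geq2$.

**Example 3.** Some condition on the metric is needed in Theorem 6.2, and excluding flat metrics is not enough. The construction given in [12] for $\mathbb R^n$ can be adapted to every Riemannian product $M=M_1\times M_2$ of manifolds of positive dimension.

Let $\vartheta$ be the angle between $\mathbf v$ and $TM_1$, and let $u=u(v,\vartheta)$. Then $\nabla u=0$, and $|\bar\nabla\vartheta|=1$ for $0<\vartheta<\pi/2$. The substitution $u_\vartheta/u=\tan\chi$ brings (5.5) to the form
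$$(\chi_\vartheta+1)\tan\chi=v\,\chi_v .$$
For $0<v<1/4$ the relation $\sin\chi=v\sin2(\vartheta+\chi)$ has a unique solution with $|\chi|<\pi/6$. This solution is smooth, odd and $\pi$-periodic in $\vartheta$. Implicit differentiation shows that it satisfies the above equation. Put
$$u=C(v)\,\exp\int_0^\vartheta\tan\chi\,d\vartheta,$$
where $C\not\equiv0$ has compact support in $(0,1/4)$.

The function $u$ is even and $\pi$-periodic in $\vartheta$. So it is a smooth function of $v$ and $\cos2\vartheta$, and therefore smooth on $TM\setminus0$. Where $C\ne0$, it is even and nonconstant in $\mathbf N$, whereas (4.4) gives only functions affine in $\mathbf N$. Hence this system admits the normal blow-up of points but not the normal shift.

## 8. Final remarks.

For $n\geq3$ the complete system of normality equations is insensitive to the geometry. Once (4.1) holds, its local solutions are always described by the two functions $W$ and $h$. The weak system behaves differently. Its set of solutions depends on the curvature, as Theorem 6.2 and Example 3 show.

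Some cases remain open. For $n=2$ the argument of Section 3 fails because $D$ has rank two, and solutions different from (1.1) do exist [18]. For $n=3$ Theorems 4.1 and 4.2 and Lemmas 5.1 and 5.3 apply, but the equation (5.4) is empty. I do not know whether the weak equations imply (1.1) for generic three-dimensional metrics. Finally, Theorem 6.2 uses the whole sphere of directions. It makes no claim about forces defined only in a cone of velocities.

## References

1. A. Yu. Boldin, R. A. Sharipov, *Multidimensional dynamical systems accepting the normal shift*, Theor. Math. Phys. **100** (1994), 997–1000.
2. A. Yu. Boldin, V. V. Dmitrieva, S. S. Safin, R. A. Sharipov, *Dynamical systems on a Riemannian manifold that admit normal shift*, Theor. Math. Phys. **103** (1995), 543–549.
3. A. Yu. Boldin, R. A. Sharipov, *On the solution of normality equations for the dimension $n\geq3$*, arXiv:solv-int/9610006.
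4. R. A. Sharipov, *Dynamical systems admitting the normal shift*, thesis, arXiv:math/0002202.
5. R. A. Sharipov, *Newtonian normal shift in multidimensional Riemannian geometry*, arXiv:math/0006125.
6. R. A. Sharipov, *Global geometric structures associated with dynamical systems admitting normal shift of hypersurfaces in Riemannian manifolds*, Int. J. Math. Math. Sci. **30** (2002), 541–557.
7. R. A. Sharipov, *Normal shift in general Lagrangian dynamics*, arXiv:math/0112089.
8. R. A. Sharipov, *Comparative analysis for pair of dynamical systems, one of which is Lagrangian*, arXiv:math/0204161.
9. R. A. Sharipov, *On the concept of normal shift in non-metric geometry*, arXiv:math/0208029.
10. R. A. Sharipov, *On the subset of normality equations describing generalized Legendre transformation*, arXiv:math/0212059.
11. R. A. Sharipov, *Newtonian dynamical systems admitting normal blow-up of points*, arXiv:math/0008081.
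12. R. A. Sharipov, *On the solutions of weak normality equations in multidimensional case*, arXiv:math/0012110.
13. R. L. Bryant, S. S. Chern, R. B. Gardner, H. L. Goldschmidt, P. A. Griffiths, *Exterior Differential Systems*, Springer, 1991.
14. S. Markvorsen, *Geodesic sprays and frozen metrics in rheonomic Lagrange manifolds*, arXiv:1708.07350.
15. T. Milkovszki, Z. Muzsnay, *About the integrability of the Rapcsák equation*, arXiv:1505.04884.
16. N. Ya. Vilenkin, *Special Functions and the Theory of Group Representations*, Amer. Math. Soc., 1968, Chapters III and IX.
17. W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980, Chapter 12.
18. A. Yu. Boldin, *Two-dimensional dynamical systems admitting the normal shift*, thesis, arXiv:math/0011134.
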